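\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent{\em Proof. }}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Non-flat Hamiltonian Stationary Tori in the Isotopy Classes of Standard Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct embedded, non-flat, Hamiltonian stationary Lagrangian tori in
prescribed Hamiltonian isotopy classes. For $n\geq3$, such a torus exists in
the class of every product torus in $\C^n$ other than the Clifford torus, and
it is given by explicit polynomial equations. In $\CP^n$, $n\geq 3$, one exists
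in the class of every torus orbit outside a one-parameter family. The
Lagrangian analogue of Alexandrov's theorem therefore fails in all these
classes. In the opposite direction, an embedded minimal Lagrangian torus in
$\CP^n$ that is invariant under an $(n-1)$-torus is shown to be a Clifford
torus. Under this symmetry assumption, the uniqueness theorem of Luo, Ma and
Yin thus extends from $\CP^2$ to every dimension.
\end{abstract}

\section{Introduction}

The volume functional on a Hamiltonian isotopy class of Lagrangian submanifolds
generalizes the length functional on plane curves that enclose a fixed area.
Its study was begun by Oh \cite{oh1,oh2}. The role of the round circle is played
by the product tori and their projective counterparts, the torus orbits, which
are stable critical points \cite{oh2,on}. In dimension two, many other immersed
critical tori are known \cite{cu,hr}. Embeddedness is much more restrictive.
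Luo, Ma and Yin \cite{lmy1} proved that an embedded minimal Lagrangian torus in
$\CP^2$ is a Clifford torus, and they have also proposed a proof that it
minimizes area in its class \cite{lmy2}. This raises a question of Alexandrov
type. Must an embedded critical point in the class of a product torus, or of a
torus orbit, again be a torus of that kind? In this article, we show that for
$n\geq3$ the answer is no in every class outside a short explicit list.

We use the standard metric and complex structure $J$ on $\C^n$, and the form
$\omega=\frac i2\sum dz_j\wedge d\bar z_j$. The Lagrangian angle $\beta$ of an
oriented Lagrangian $L$ is defined by
$dz_1\wedge\cdots\wedge dz_n|_L=e^{i\beta}d\mathrm{vol}_L$, and the mean
curvature vector is
\begin{equation}\label{mcv}H=J\nabla\beta.\end{equation}
We regard $\CP^n$ as the quotient of the unit sphere by the scalars. For
positive numbers $a_j$, the product torus is
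\[T(a_1,\dots,a_n)=\{z\in\C^n:\ |z_j|^2=a_j\text{ for all }j\}.\]
When $a_1+\cdots+a_{n+1}=1$, the image of $T(a_1,\dots,a_{n+1})$ in $\CP^n$ is
the torus orbit $T[a_1,\dots,a_{n+1}]$. Either torus is called a Clifford torus
if all the $a_j$ are equal. All these tori are flat.

\begin{dfn}
A Lagrangian submanifold is Hamiltonian stationary if the first variation of
its volume vanishes for every compactly supported Hamiltonian deformation. In
$\C^n$ this means that $\Delta\beta=0$.
\end{dfn}

Our first result is the following.

\begin{thm}\label{t1}
Let $n\geq3$, and suppose that $a_1,\dots,a_n$ are not all equal. Then
$T(a_1,\dots,a_n)$ is Hamiltonian isotopic to an embedded, real algebraic,
Hamiltonian stationary torus that is not flat. If at least two of the $a_j$
exceed $\min_l a_l$, the class contains infinitely many pairwise non-congruent
such tori.
\end{thm}

When $n=3$, $a_1\leq a_2$ and $a_1<a_3$, the torus is
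\begin{equation}\label{explicit}
\begin{gathered}
|z_1|^2+|z_2|^2=a_1+a_2,\qquad |z_3|^2-|z_1|^2=a_3-a_1,\\
\im(z_1\bar z_2z_3)=\kappa|z_2|^2
\end{gathered}
\end{equation}
for a suitable $\kappa\geq0$. In projective space a period problem has to be
solved, and we obtain:

\begin{thm}\label{t2}
Let $n\geq3$, and suppose that at least two of $a_1,\dots,a_{n+1}$ exceed
$\min_l a_l$. Then $T[a_1,\dots,a_{n+1}]$ is Hamiltonian isotopic in $\CP^n$ to
an embedded Hamiltonian stationary torus that is not flat.
\end{thm}

Up to permutation, the only orbits not covered are $T[a,\dots,a,b]$ with
$b\geq a$. Each of our tori is invariant under an $(n-1)$-torus of isometries.
The next theorem shows that the Clifford class contains no such example. Recall
that a Hamiltonian stationary torus in that class is minimal, since its mean
curvature form is harmonic and, by \cite{oh3}, exact.

\begin{thm}\label{t3}
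An embedded minimal Lagrangian torus in $\CP^n$ that is invariant under an
$(n-1)$-dimensional torus in $PU(n+1)$ is congruent to the Clifford torus.
\end{thm}

We do not settle the question for $n=2$, nor, without symmetry, for the classes
omitted from Theorems \ref{t1} and \ref{t2}. Our results also do not decide
whether the Clifford torus minimizes volume in its class when $n\geq3$.

We now describe the closest earlier work. Chekanov \cite{ch} showed that one
class can contain product tori with different radii. Viterbo \cite{vi} and
Iriyeh and Ono \cite{io} used this to show that most product tori and torus
orbits are not volume minimizing for $n\geq3$. The critical points obtained in
that way are all flat. Mironov \cite{mi}, see also \cite{mp}, constructed
embedded Hamiltonian stationary Lagrangians from intersections of real
quadrics. They include the case $\kappa=0$ of (\ref{explicit}) and the tori of
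\S\ref{case1}, which account only for classes with $a_1=a_2$. The system
(\ref{ode}) below with constant angle is due to Joyce \cite{jo1,jo2}. Castro,
Li and Urbano \cite{clu} obtained Hamiltonian stationary examples from its
two-variable form with a linear angle, and Dong \cite{do} treated the reduction
of the equation by a symmetry group. The new points here are the embedded
solutions in a prescribed Hamiltonian class and the rigidity in Theorem
\ref{t3}.

The invariant solutions are introduced in \S2, and \S3 gives a criterion that
identifies their Hamiltonian class. Theorems \ref{t1} and \ref{t2} are proved
in \S4 and \S5. Minimal tori are treated in \S6.

\section{Examples of Hamiltonian stationary Lagrangians}

\subsection{Invariant solutions}

Let $k=(k_1,\dots,k_m)$ be a primitive integer vector, and let
\[G=\Big\{\operatorname{diag}(e^{i\alpha_1},\dots,e^{i\alpha_m}):\
\sum k_j\alpha_j=0\Big\}.\]
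This is an $(m-1)$-torus, the kernel of the character $\prod g_j^{k_j}$. For a
real function $\vartheta(s)$, consider a solution $w(s)\in\C^m$ of
\begin{equation}\label{ode}
w_j'=k_je^{i\vartheta}\prod_{l\neq j}\bar w_l,\qquad j=1,\dots,m.
\end{equation}
Put
\[\zeta=e^{-i\vartheta}\prod_l w_l,\qquad
V=|w'|^2=\sum_jk_j^2\prod_{l\neq j}|w_l|^2 .\]
Multiplying (\ref{ode}) by $\bar w_j$ gives
\begin{equation}\label{basic}\bar w_jw_j'=k_j\bar\zeta.\end{equation}

Suppose that $V>0$, and let $F(s,g)=g\,w(s)$ for $g\in G$. The tangent space of
the orbit through $w$ consists of the vectors $i\alpha w=(i\alpha_jw_j)_j$ with
$\alpha\perp k$, and it is isotropic. By (\ref{basic}),
$\sum\alpha_j\bar w_jw_j'=0$, so $w'$ is Hermitian orthogonal to this space.
Choose a basis $\alpha^2,\dots,\alpha^m$ of $k^\perp$ such that
$\det(v,\alpha^2,\dots,\alpha^m)=\sum k_jv_j$ for all $v$. Then
\[\det(w',i\alpha^2w,\dots,i\alpha^mw)
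=i^{m-1}\sum_jk_jw_j'\prod_{l\neq j}w_l=i^{m-1}e^{i\vartheta}V.\]
Hence $F$ is a Lagrangian immersion, with angle
\begin{equation}\label{angle}
\beta=\vartheta(s)+\sum_j\alpha_j+(m-1)\frac\pi2 .
\end{equation}
In the linear coordinates on $G$ given by this basis, the induced metric is
$V\,ds^2+g_s$, where the coefficients of $g_s$ depend only on $s$. The volume
density is $V$, and therefore $\Delta\beta=\vartheta''/V$. We have shown:

\begin{pro}\label{stat}
If $\vartheta=bs$ for a constant $b$, and $V>0$, then $F$ is a Hamiltonian
stationary Lagrangian immersion. The volume density of its $G$-orbits is
$\sqrt V$.
\end{pro}

\subsection{First integrals}

Let $\vartheta=bs$. By (\ref{basic}), there are constants $c_j$ and a function
$u(s)$ such that
\[|w_j|^2=x_j(u):=c_j+k_ju,\qquad u'=2\re\zeta.\]
In particular, $V$ is a polynomial in $u$. With $Q(u)=\prod x_j(u)=|\zeta|^2$,
equation (\ref{ode}) gives $\zeta'=-ib\zeta+Q_u$. The imaginary part of this
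identity shows that
\begin{equation}\label{ell}
\im\zeta=-\ell(u),\qquad \ell\text{ an affine function of slope }b/2.
\end{equation}
It follows that
\begin{equation}\label{motion}
(u')^2=4(Q-\ell^2),\qquad u''=2(Q-\ell^2)_u .
\end{equation}
Where no $w_j$ vanishes, the $G$-invariant angle $\varphi=\sum k_j\arg w_j$
satisfies
\begin{equation}\label{phi}
\varphi'=\ell K,\qquad K=\sum_j\frac{k_j^2}{x_j}.
\end{equation}

\section{Hamiltonian isotopy}

In \S\S3--5 we take $k_1=1$, $k_2=-1$ and $k_j=\pm1$. We fix positive numbers
$a_1,\dots,a_m$ such that, for $j\geq3$,
\begin{equation}\label{adm}
a_j>a_1\ \text{ if }k_j=1,\qquad a_j\geq a_2\ \text{ if }k_j=-1.
\end{equation}
Set $S=a_1+a_2$ and $x_j(u)=a_j+k_j(u-a_1)$, so that $x_1=u$ and $x_2=S-u$. The
compact set
\[Z=\{z\in\C^m:\ |z_j|^2=x_j(u)\text{ for all $j$ and some }u\in[0,S]\}\]
is a level set of the moment map of $G$. Let $Z^\circ$ be the part of $Z$ where
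at most one coordinate vanishes. The group $G$ acts freely on $Z^\circ$, so
$B=Z^\circ/G$ is a symplectic surface.

An orbit with $u<S$ has a unique point at which $z_2,\dots,z_m$ are positive.
The first coordinate of that point, $\sqrt u\,e^{i\varphi}$, identifies
$\{u<S\}\subset B$ with a disc with area form $\frac12du\wedge d\varphi$. If
all inequalities in (\ref{adm}) are strict, then $Z^\circ=Z$, and $B$ is the
sphere obtained by adding the point $u=S$. Otherwise $B$ is the open disc. In
both cases its area is $\pi S$.

\begin{pro}\label{crit}
Let $\gamma\subset B$ be a smooth embedded circle that bounds a disc of area
$\pi a_1$, and let $L_\gamma\subset Z^\circ$ be its preimage.

(i) $L_\gamma$ is an embedded Lagrangian torus. It is the image of
$T(a_1,\dots,a_m)$ under the flow of a $G$-invariant, compactly supported
Hamiltonian.

(ii) If $\gamma$ is the projection of a solution of (\ref{ode}) with
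$\vartheta=bs$, then $L_\gamma$ is Hamiltonian stationary. If moreover $V$ is
not constant along $\gamma$, then $L_\gamma$ is not flat.
\end{pro}

\begin{proof}
The preimage is Lagrangian by symplectic reduction. It is a principal
$G$-bundle over a circle, hence a torus. The product torus is the preimage of
the circle $u=a_1$, which also bounds a disc of area $\pi a_1$. By the disc
theorem and Moser's argument, two smooth closed discs of equal area in a sphere
or an open disc are related by a compactly supported Hamiltonian isotopy. Pull
its Hamiltonian back to $Z^\circ$, extend it to $\C^m$ with compact support
disjoint from $Z\setminus Z^\circ$, and average over $G$. The resulting flow
preserves $Z^\circ$ and covers the isotopy of $B$. This proves (i).

Since $V>0$ on $Z^\circ$, the first part of (ii) is Proposition \ref{stat}. On
a flat torus every Killing field is parallel, so the orbits of a free isometric
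torus action all have the same volume. Here their volume is a constant multiple
of $\sqrt V$.
\end{proof}

Lifting isotopies from a reduced space, as in (i), is a standard device; see
\cite{am}.

\section{Proof of Theorem 1.1}

Permutations of the coordinates lie in $U(n)$ and preserve the Hamiltonian
class. We may therefore assume that $a_1$ is the smallest of the $a_j$ and that
$a_3>a_1$. A product of a Hamiltonian stationary torus with round circles is
Hamiltonian stationary, and it is flat only if the first factor is flat. It
thus suffices to work in $\C^3$. Take $k=(1,-1,1)$. Then $B$ is a sphere, and
\[V=x_1x_2+x_1x_3+x_2x_3\]
is a quadratic polynomial in $u$ with leading coefficient $-1$.

The function $\eta=z_1z_3/z_2$ is $G$-invariant, and it equals
$\sqrt{x_1x_3/x_2}\,e^{i\varphi}$. Its modulus increases from $0$ to $\infty$
with positive derivative in $u$. Near $u=0$ it is a smooth positive multiple of
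the coordinate $z_1$ of \S3. In the same way, $1/\eta$ is a smooth positive
multiple of the coordinate $z_2$ near $u=S$. Hence
$\eta:B\to\C\cup\{\infty\}$ is a diffeomorphism, and
\[\gamma_\kappa=\{\im\eta=\kappa\}\cup\{\infty\}\]
is a smooth embedded circle. Its preimage is the set (\ref{explicit}).

We claim that $\gamma_\kappa$ is the projection of a solution of (\ref{ode})
with $b=2\kappa$. Take the initial point $w(0)\in Z$ with $w_2(0)=0$ and
$w_1(0),w_3(0)>0$. The solution stays in $Z$, so it exists for all $s$, and it
is real analytic. Since $\zeta(0)=0$, equation (\ref{ell}) reads
\[\im\zeta=\kappa x_2.\]
Put $v=e^{-i\kappa s}w_2$. By (\ref{basic}),
\[\im(\bar vv')=\im(-\bar\zeta)-\kappa x_2=0.\]
Thus $\arg v$ is locally constant where $v\neq0$. Now $v(0)=0$, and
$v'(0)=-w_1(0)w_3(0)$ is real and nonzero. So $v$ is real for small $s$, and by
analyticity for all $s$. Wherever $w_2\neq0$, we obtain
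\[\zeta=e^{-2i\kappa s}w_2^2\,\eta=x_2\,\eta,\]
and hence $\im\eta=\kappa$. The projection of $w$ therefore lies on
$\gamma_\kappa$. Its speed in the quotient metric is $\sqrt V$, which has a
positive lower bound, so it covers $\gamma_\kappa$. This proves the claim.

The area of the disc $\{\im\eta>\kappa\}$ is continuous in $\kappa$ and tends
to $0$ as $\kappa\to\infty$. For $\kappa=0$ it equals $\pi S/2$, by the
symmetry $\varphi\mapsto-\varphi$. Since $0<a_1\leq S/2$, the area is $\pi a_1$
for some $\kappa\geq0$. The function $u$ is not constant on $\gamma_\kappa$, so
neither is $V$. Proposition \ref{crit} now gives the first assertion.

For the second assertion, we may assume in addition that $a_2>a_1$. The circle
$u=a_2$ bounds the disc $\{u\geq a_2\}$, of area $\pi a_1$. By Proposition
\ref{crit}(i) and a permutation, $T(a_1,a_2,a_3)$ is Hamiltonian isotopic to
$T(a_1,a_2,a_3+a_2-a_1)$; this is Chekanov's move \cite{ch}. We can repeat it to
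make $a_3$ arbitrarily large within the class. On the corresponding torus
(\ref{explicit}) we have $|z_3|^2\geq a_3-a_1$, and $G$ contains an element that
changes the sign of $z_3$. The diameters of these tori therefore tend to
infinity, so infinitely many of them are pairwise non-congruent.
\hfill$\Box$

\section{Proof of Theorem 1.2}

Permute the coordinates so that $a_1\leq a_2$ are the two smallest entries and
$a_3\leq a_4$ are the two largest. The hypothesis gives $a_3>a_1$, and we have
$a_4\geq a_2$. So (\ref{adm}) holds in $\C^4$ for $k=(1,-1,1,-1)$. We have
\[x_1=u,\quad x_2=S-u,\quad x_3=u+c,\quad x_4=S-u+d,\]
where $c=a_3-a_1>0$ and $d=a_4-a_2\geq0$. The polynomial
\[V=(x_1+x_2)x_3x_4+(x_3+x_4)x_1x_2\]
is quadratic in $u$ with negative leading coefficient.

It is enough to find a circle $\gamma$ as in Proposition \ref{crit}(ii) on which
$u$ is not constant. Indeed, $G$ now contains the scalars. Hence
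$\hat L=L_\gamma\times T(a_5,\dots,a_{n+1})$ lies in the unit sphere and is the
preimage of an embedded Lagrangian torus $L\subset\CP^n$. The Hamiltonian in
Proposition \ref{crit}(i), regarded as a function on $\C^{n+1}$, is invariant
under the scalars. It descends to $\CP^n$, where its flow carries
$T[a_1,\dots,a_{n+1}]$ to $L$.

Every Hamiltonian deformation of $L$ lifts to one of $\hat L$, and passing to
the preimage multiplies volumes by $2\pi$. So $L$ is Hamiltonian stationary.
Finally, $(G\times T^{n-3})/S^1$ acts freely on $L$, with orbit volumes
proportional to $\sqrt V$. So $L$ is not flat.

We distinguish three cases. The last two share a two-parameter family of
solutions, which we describe first.

\subsection{The period problem}\label{period}

Suppose that $a_1<a_2$. For $u_0\in(0,S)$ and $\lambda>0$, let
$\ell(u)=\lambda(u-u_0)$. The quartic $Q-\ell^2$ is negative at $0$ and $S$, and
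positive at $u_0$ and near $\pm\infty$. It thus has four simple real roots.
Exactly two of them lie in $(0,S)$, and we call them $p<u_0<q$.

Take $b=2\lambda$, and choose $w(0)\in Z$ with $u=p$ and $\zeta=-i\ell(p)$. By
(\ref{motion}), $u$ oscillates periodically between $p$ and $q$. Put
\[R=\frac{\sqrt Q}{|\ell|},\qquad f=\frac{K}{2\sqrt{R^2-1}},\qquad
\Phi_-=\int_p^{u_0}f\,du,\qquad\Phi_+=\int_{u_0}^qf\,du .\]
Equations (\ref{motion}) and (\ref{phi}) give $|d\varphi/du|=f$, and $\varphi'$
has the sign of $u-u_0$. Define
\[h(u)=\begin{cases}\displaystyle\int_p^uf,&p\leq u\leq u_0,\\[3mm]
\displaystyle\int_u^qf,&u_0<u\leq q,\end{cases}
\qquad A=\int_p^q\min\Big(h,\frac\pi2\Big)\,du.\]
The roots $p,q$ are simple, so $\Phi_\pm$ and $A$ are continuous functions of
$(u_0,\lambda)$. With $N=x_1^{-1}+x_3^{-1}$ and $P=x_2^{-1}+x_4^{-1}$, we have
\begin{equation}\label{logR}
K=N+P,\qquad(\log R)_u=\frac{N-P}{2}+\frac1{u_0-u}.
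\end{equation}
We shall use repeatedly that
\begin{equation}\label{acos}
\int_1^{r}\frac{dR}{R\sqrt{R^2-1}}=\arccos\frac1r .
\end{equation}

We first show that
\begin{equation}\label{half}
\Phi_-<\frac\pi2\ \text{ if }u_0\leq\frac S2,\qquad
\Phi_+<\frac\pi2\ \text{ if }u_0\geq\frac S2 .
\end{equation}
If $u_0\leq S/2$ and $p<u<u_0$, then $P\leq2/(S-u)<1/(u_0-u)$. By (\ref{logR}),
$(\log R)_u>K/2$. Hence $R$ increases from $1$ to $\infty$ on $(p,u_0)$, and
(\ref{acos}) gives the first inequality. If $u_0\geq S/2$ and $u_0<u<q$, then
$N<2/u<1/(u-u_0)$. Thus $-(\log R)_u>K/2$, which gives the second.

Suppose now that
\begin{equation}\label{goal}\Phi_+=\Phi_-,\qquad A=\pi a_1.\end{equation}
Then $h$ is continuous, and $0<h<\pi/2$ on $(p,q)$ by (\ref{half}). Let
$\varphi_0$ be the initial value of $\varphi$. While $u$ increases from $p$ to
$q$ we have $\varphi=\varphi_0-h(u)$, and on the way back we have
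$\varphi=\varphi_0+h(u)$. The projected solution is regular, because $V>0$, and
it closes up after one period. It is therefore a smooth embedded circle, namely
the boundary of the disc
\[\{p\leq u\leq q,\ |\varphi-\varphi_0|\leq h(u)\}.\]
This disc has area $\int_p^qh\,du=A=\pi a_1$. So it remains to solve
(\ref{goal}).

Next we find $0<\lambda_1<\lambda_2$ such that, for every $u_0\in(0,S)$,
\begin{equation}\label{area}
A(u_0,\lambda_1)>\pi a_1>A(u_0,\lambda_2).
\end{equation}
Since $q-p\leq2\lambda^{-1}\max_{[0,S]}\sqrt Q$, the second inequality holds for
all large $\lambda_2$. For the first, let $0<\epsilon<\min(1/2,S/2)$. Let
$m_\epsilon$ be the minimum of $\sqrt Q$ on $[\epsilon^2,S-\epsilon^2]$, and
suppose that $\lambda S<m_\epsilon$. Then this interval lies in $(p,q)$, and
$1/R\leq\lambda S/m_\epsilon$ on it.

If $u_0\leq S-\epsilon$, then $K\geq\epsilon^{-2}$ and $u-u_0\geq\epsilon/2$ on
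$[S-\epsilon^2,q]$. Hence
\[|(\log R)_u|\leq(1+4\epsilon)\frac K2\]
there. The same bound holds on $[p,\epsilon^2]$ if $u_0\geq\epsilon$. For
$u\in[\epsilon,S-\epsilon]$, we use the first bound when $u>u_0$ and the second
when $u\leq u_0$. By (\ref{acos}), in either case
$h(u)\geq(1+4\epsilon)^{-1}\arccos(\lambda S/m_\epsilon)$. Consequently
\[A\geq\frac{S-2\epsilon}{1+4\epsilon}\,\arccos\frac{\lambda S}{m_\epsilon}.\]
Since $a_1<S/2$, we obtain (\ref{area}) by choosing first $\epsilon$ and then
$\lambda_1$ small.

We also need the signs of $\Phi_+-\Phi_-$ near the ends of the interval. We
claim that, for all $\lambda\in[\lambda_1,\lambda_2]$,
\begin{equation}\label{left}
\Phi_+>\Phi_-\quad\text{when $u_0$ is sufficiently close to $0$.}
\end{equation}
By compactness, it suffices to consider sequences with $u_0\to0$ and
$\lambda\to\lambda_*>0$. Then $R$ converges on $(0,S)$ to
$R_*=\lambda_*^{-1}\sqrt{x_2x_3x_4/x_1}$. Because $c>0$, we have
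$R_*(0+)=\infty$ and
\[0<-(\log R_*)_u=\frac12\Big(\frac1{x_1}+\frac1{x_2}-\frac1{x_3}
+\frac1{x_4}\Big)<\frac K2 .\]
Let $q_*$ be the point where $R_*=1$. Every point of $(0,q_*)$ eventually lies
in $(u_0,q)$. Fatou's lemma and (\ref{acos}) give
\[\liminf\Phi_+\geq\int_0^{q_*}\frac{K\,du}{2\sqrt{R_*^2-1}}>\frac\pi2 .\]
Together with (\ref{half}), this proves (\ref{left}).

In Cases 2 and 3 we shall show that, for all $\lambda\in[\lambda_1,\lambda_2]$,
\begin{equation}\label{right}
\Phi_+<\Phi_-\quad\text{when $u_0$ is sufficiently close to $S$.}
\end{equation}
The Poincar\'e--Miranda theorem \cite{mr} says that two continuous functions on
a rectangle have a common zero if the first has opposite signs on one pair of
opposite sides and the second has opposite signs on the other pair. We apply it
to $\Phi_+-\Phi_-$ and $A-\pi a_1$ on
$[\delta,S-\delta]\times[\lambda_1,\lambda_2]$, with $\delta$ small. By
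(\ref{area}), (\ref{left}) and (\ref{right}), it yields a solution of
(\ref{goal}).

\subsection{Case 1: $a_1=a_2$}\label{case1}

Here $a_4\geq a_3>a_2$, so $B$ is a sphere. Take $b=0$ and a real initial point
in $Z$. The solution remains real. Its projection therefore lies on the smooth
circle formed by the meridians $\varphi=0,\pi$ and the two poles. It covers this
circle because $V$ has a positive lower bound. The circle bounds a disc of area
$\pi S/2=\pi a_1$, and $u$ is not constant on it.

\subsection{Case 2: $a_1<a_2<a_4$}

Here $d>0$. The substitution $u\mapsto S-u$ interchanges $c$ with $d$ and
$\Phi_+$ with $\Phi_-$. The proof of (\ref{left}) used only that $c>0$. It
therefore gives (\ref{right}), and \S\ref{period} completes this case.

\subsection{Case 3: $a_1<a_2=a_4$}

Here $d=0$, so $Q$ has a double zero at $S$ and we rescale near that point.
Consider sequences with $\sigma=S-u_0\to0$ and $\lambda\to\lambda_*>0$. Put
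$u=S-\sigma y$ and $\rho=\sqrt{S(S+c)}/\lambda_*$. Then
\[\frac1R=\frac{\lambda}{\sqrt{x_1x_3}}\,\Big|\frac1y-1\Big|,\qquad
\frac K2\,|du|=\Big(1+\frac{\sigma yN}{2}\Big)\frac{|dy|}{y}.\]
On bounded intervals of $y$, the factor $\sqrt{x_1x_3}/\lambda$ converges to
$\rho$ in $C^1$, and $\sigma yN$ converges uniformly to $0$.

In the integral $\Phi_+$ we have $y<1$, and we take $v=1/R\in(0,1)$ as the
variable. In the limit $1/y=1+\rho v$, so dominated convergence gives
\[\lim\Phi_+=\int_0^1\frac{\rho v\,dv}{(1+\rho v)\sqrt{1-v^2}}.\]
In the integral $\Phi_-$ we have $y>1$. We apply Fatou's lemma in the variable
$y$ and then substitute $1/y=1-\rho v$. This gives
\[\liminf\Phi_-\geq
\int_0^{\min(1,1/\rho)}\frac{\rho v\,dv}{(1-\rho v)\sqrt{1-v^2}}.\]
The last integral is infinite if $\rho\geq1$, and it exceeds $\lim\Phi_+$ if
$\rho<1$. This proves (\ref{right}) and completes the proof of Theorem
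\ref{t2}. \hfill$\Box$

\section{Minimal tori}

The solutions of \S\ref{period} close up because $\ell$ changes sign. For a
minimal torus $\ell$ is constant. We show that the projected curve then turns
too far in one period to be embedded, which proves Theorem \ref{t3}.

\bigskip

\begin{proof}
Let $m=n+1$, and let $\hat L$ be the preimage of the given torus in the sphere
of radius $\sqrt m$ in $\C^m$. It is a flat circle bundle over a torus, hence a
torus. It is Lagrangian, and it is minimal in the sphere, so $H=-z$. After a
unitary change of coordinates, it is invariant under a group $G$ as in \S2.
Since $G$ contains the scalars, $\sum k_j=0$. By (\ref{mcv}),
\begin{equation}\label{dbeta}
d\beta=\sum_j\im(\bar z_j\,dz_j).
\end{equation}
Evaluating this on $i\alpha z$ gives $\sum\alpha_j(|z_j|^2-1)=0$ for all
$\alpha\perp k$. Hence $|z_j|^2=x_j=1+k_ju$ for a function $u$ on $\hat L$.

Suppose first that $k$ is a permutation of $(1,-1,0,\dots,0)$. Then $\hat L$ is
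a product of unit circles with a minimal Hopf torus in $S^3(\sqrt2)$. The latter
is the preimage of a great circle, so $\hat L$ is a unitary image of
$T(1,\dots,1)$. We exclude these $k$ from now on.

The action of $G$ on $\hat L$ is free. Otherwise some $g\in G$ of prime order
has a fixed point. It acts nontrivially, because a Lagrangian spans $\C^m$ over
$\C$. Being isotopic to the identity, $g$ preserves the orientation and every
harmonic $1$-form. Having a fixed point, it then preserves the Albanese map. So
the order of $g$ divides the degree of this map, which is $\pm1$ on a torus.
This is a contradiction.

It follows that no coordinate vanishes on $\hat L$. Indeed, suppose that $z_j=0$
at some point. Freeness forces $|k_j|=1$ and $z_l\neq0$ for $l\neq j$. Replacing
$k$ by $-k$ if necessary, we have $k_j=1$ and $u=-1$. Then $k_l\leq0$ for
$l\neq j$, and $\sum k_l=0$ makes $k$ one of the excluded vectors.

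Let $w(s)$ be a curve in $\hat L$ orthogonal to the orbits. Since $\hat L$ is
Lagrangian, $w'$ is Hermitian orthogonal to them. So $(\bar w_jw_j')_j$ is a
nonzero complex multiple of $k$, and after reparametrization $w$ solves
(\ref{ode}) for all $s\in\R$. By (\ref{angle}), (\ref{dbeta}) and
(\ref{basic}),
\[\vartheta'=\Big(\sum k_j\Big)\im\bar\zeta=0.\]
After a diagonal rotation we have $\vartheta=0$. Thus $b=0$ and $\ell$ is
constant.

The function $Q$ is strictly log-concave, with maximum $Q(0)=1$, and it has a
positive lower bound on $\hat L$. If $\ell=0$, then (\ref{motion}) makes $u$
unbounded, which is impossible. If $\ell^2=1$, then $u\equiv0$ and
$\hat L=T(1,\dots,1)$. It remains to exclude $0<\ell^2<1$.

In that case $u$ oscillates between the two roots $u_-<0<u_+$ of $Q=\ell^2$.
The quotient $\hat L/G$ is an embedded circle in the cylinder with coordinates
$(u,\varphi)$. By (\ref{phi}), $\varphi$ is strictly monotone along it, so the
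circle winds around the cylinder exactly once. Therefore the change $\Theta$ of
$\varphi$ during one period of $u$ satisfies
\begin{equation}\label{upper}|\Theta|\leq2\pi.\end{equation}

To estimate $\Theta$ from below, put
\[N=\sum_{k_j>0}\frac{k_j}{x_j},\qquad P=\sum_{k_j<0}\frac{|k_j|}{x_j},\qquad
d\tau=\frac{N+P}{2}\,du,\qquad y=\frac{|\ell|}{\sqrt Q}.\]
Since $k_j^2\geq|k_j|$, equations (\ref{motion}) and (\ref{phi}) give
\begin{equation}\label{theta}
|\Theta|=\int_{u_-}^{u_+}\frac{yK\,du}{\sqrt{1-y^2}}
\geq2\int\frac{y\,d\tau}{\sqrt{1-y^2}}.
\end{equation}
We have $y_\tau=ty$, where $t=(P-N)/(P+N)$ has the sign of $u$. From
$P_u\leq P^2$ and $-N_u\leq N^2$ we obtain
\begin{equation}\label{ric}
t_\tau=\frac{4(NP_u-PN_u)}{(P+N)^3}\leq\frac{4PN}{(P+N)^2}=1-t^2 .
\end{equation}
Thus $y_{\tau\tau}\leq y$. At $u=0$ we have $y=|\ell|$ and $y_\tau=0$.
Integrating outwards from this point gives $y_\tau^2\leq y^2-\ell^2$ on both
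sides of it. Hence
\[|\Theta|\geq4\int_{|\ell|}^1\frac{y\,dy}{\sqrt{(1-y^2)(y^2-\ell^2)}}=2\pi.\]
By (\ref{upper}), equality holds in (\ref{theta}) and in (\ref{ric}). Equality
in (\ref{theta}) gives $|k_j|\leq1$ for all $j$. Equality in (\ref{ric}) shows
that each of $P$ and $N$ has a single term. So $k$ is a permutation of
$(1,-1,0,\dots,0)$, which was excluded.
\end{proof}

\end{document}
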